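# A Hilbert syzygy theorem for real multiparameter persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that every tame module over a poset has finite resolutions by upset and downset modules. He conjectured that over $\mathbb R^n$ and $\mathbb Z^n$ the length needed is $n$, but no bound depending only on $n$ was known. We prove that every semialgebraic or o-minimal $\mathbb R^n$-module is a monotone reparametrization of a finitely generated multigraded module in $2^{n-1}$ variables. This gives a uniform syzygy theorem, which covers the persistent homology of every semialgebraic multifiltration. With two parameters, length one suffices. We prove the conjectured bound $n$ for piecewise linear modules, and find the exact value $\max(1,n-1)$ for finitely presented modules. For arbitrary tame modules the conjecture is false: when $n\ge4$ there is no bound at all.

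## 1. Introduction

Fix a field $\Bbbk$. A *module* over a poset $Q$ is a functor from $Q$ to finite-dimensional vector spaces. It is *tame* if it is isomorphic to a pullback $\pi^*H$, where $\pi:Q\to P$ is a monotone map to a finite poset and $H$ is a $P$-module. Unless stated otherwise, $\mathbb R^n$ and $\mathbb Z^n$ have the coordinatewise order.

Fix also an o-minimal expansion of the real field. Thus "definable" may be read as "semialgebraic" or "globally subanalytic". An $\mathbb R^n$-module is *definable* if $\pi$ can be chosen with definable fibers. It is *piecewise linear* (PL) if the fibers can be chosen to be finite unions of convex polyhedra, with strict inequalities allowed. These definitions agree with Miller's by [M1, Theorems 4.22 and 6.12].

Write $\Bbbk[U]$ for the indicator module of an upset $U$. An *upset resolution of length $\ell$* is an exact sequence
$$0\to F_\ell\to\dots\to F_0\to M\to0$$
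in which each $F_i$ is a **finite** direct sum of upset modules, and each component of each map $F_i\to F_{i-1}$ is zero or a scalar multiple of an inclusion. The last condition is automatic over $\mathbb R^n$ and $\mathbb Z^n$. Downset resolutions are dual. The *indicator dimension* of $M$ is the least $\ell$ such that $M$ has resolutions of both kinds of length at most $\ell$.

### Previous results

Miller's syzygy theorem [M1, Theorem 6.12] says that tame modules have finite indicator dimension. Its proof bounds the length by the order dimension of $P$, which is not controlled by $n$. It therefore lacks the uniform bound of Hilbert's theorem.

Miller conjectured that the maximal indicator dimension over $\mathbb R^n$ or $\mathbb Z^n$, with any polyhedral positive cone, is $n$. He remarked that $n$ might be only an upper bound [M2, Conjecture 14.6 and Remark 14.7]. The problem of finding any uniform bound for finite resolutions is raised again in [M3, Remark 13.15]. Geist and Miller [GM] proved that the real-exponent polynomial ring has global dimension $n+1$. Their resolutions have infinitely many summands, and they note that the result suggests, but does not imply, a bound of $n+1$ for finite ones.

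For finitely presented modules, Hilbert's theorem gives the bound $n$. The relative resolutions of [BOOS, BDHS] also concern finitely presented modules, and impose a different notion of exactness.

Tameness is known for generic smooth bifiltrations [BK] and for compactly supported constructible sheaves with conic microsupport [M4]. The introduction of [M4] points out that tameness of semialgebraic persistent homology requires proof. Banerjee and Basu [BB] describe the structure maps of semialgebraic sublevel filtrations by constructible functions.

### New results

An *$m$-grid* is a product of $m$ finite chains. A module over an $m$-grid is the restriction of a finitely generated $\mathbb Z^m$-graded $\Bbbk[x_1,\dots,x_m]$-module.

**Theorem A (reduction to the noetherian case).**

1. Every definable $\mathbb R^n$-module is isomorphic to $g^*N$, where $N$ is a module over a $2^{n-1}$-grid and $g$ is a definable monotone map to that grid.
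2. Let $X\subseteq\mathbb R^n\times\mathbb R^e$ be definable, with fibers satisfying $X_a\subseteq X_b$ for $a\le b$. Then each module $a\mapsto H_i(X_a;\Bbbk)$ is definable, so (1) applies to it.
3. The number $2^{n-1}$ in (1) cannot be replaced by anything smaller than $3^{\lfloor n/3\rfloor}$, even for PL modules.

**Theorem B (syzygy theorem).**

1. The maximal indicator dimension of a finitely presented module over $\mathbb Z^n$ or $\mathbb R^n$ is exactly $\max(1,n-1)$.
2. For $n\ge2$, every definable $\mathbb R^n$-module has resolutions by definable upsets and by definable downsets of length at most $2^{n-1}-1$.
3. Order $\mathbb R^n$ by any closed pointed polyhedral cone with nonempty interior. Every PL module has resolutions by convex polyhedral upsets and by convex polyhedral downsets of length at most $n$.

In particular, every semialgebraic two-parameter module is a reparametrized finitely presented two-parameter module. It is also the cokernel of an injection between finite sums of semialgebraic upset modules.

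**Theorem C (tameness alone gives no bound).** Let $n\ge4$. For every $\ell$ there are tame modules over $\mathbb Z^n$ and over $\mathbb R^n$ with no upset resolution of length at most $\ell$.

Theorem C disproves Miller's conjecture and the bound suggested in [GM].

Some exact values remain open. For definable modules with $n\ge3$ we obtain only the range from $n-1$ to $2^{n-1}-1$. For PL modules with the coordinatewise order and $n\ge3$, the value is $n-1$ or $n$. We do not settle the unrestricted tame case for $n=2,3$.

## 2. Pullbacks and a test module

Write $[d]=\{1,\dots,d\}$, and write ${\uparrow}q$ and ${\downarrow}q$ for principal upsets and downsets. Pullback along a monotone map is exact and sends $\Bbbk[U]$ to the indicator module of the preimage of $U$. It therefore preserves upset and downset resolutions. This includes restriction to subposets.

**Lemma 2.1.** Let $M=\pi^*H$, and let $\rho:Q\to P'$ be a monotone map to a finite poset. If $\rho(a)\le\rho(b)$ implies $\pi(a)\le\pi(b)$, then $M\cong\rho^*N$ for some $P'$-module $N$.

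*Proof.* We have $\pi=\theta\rho$ for a monotone map $\theta$ on the subposet $\rho(Q)$. Extend $\theta^*H$ to $P'$ by left Kan extension [M1, Proposition 6.10]. ∎

For $d\ge2$, define a module $T_d$ over the subsets of $[d]$ by
$$(T_d)_S=\Big\{v\in\Bbbk^d:\ \sum_i v_i=0,\ \ v_i=0\text{ for }i\notin S\Big\},$$
with inclusions as structure maps. Let $P_d$ be the poset of subsets of size at least $2$.

**Lemma 2.2.** Every upset resolution of $T_d|_{P_d}$ has length at least $d-2$.

*Proof.* Put $C_j=\bigoplus_{|S|=j+2}\Bbbk[{\uparrow}S]$, with the simplicial boundary maps. Evaluated at $S$, the complex $C_\bullet\to T_d\to0$ consists of the positive-dimensional chains of the simplex on $S$, mapping onto its reduced $0$-cycles. So $C_\bullet$ is a projective resolution.

Let $U\subseteq P_d$ be a nonempty upset. All structure maps of $T_d$ and of the $C_j$ are injective. Hence, on these modules, $\operatorname{Hom}(\Bbbk[U],-)$ is the intersection of the components indexed by $U$, taken inside the top component. This functor therefore turns $C_\bullet\to T_d\to0$ into the corresponding complex for the simplex on $\bigcap_{S\in U}S$, which is exact.

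Given an upset resolution $F_\bullet$, the usual lifting argument now gives chain maps $C_\bullet\to F_\bullet\to C_\bullet$ over the identity of $T_d$. Their composite is homotopic to the identity. Since $\operatorname{Hom}(C_j,C_{j+1})=0$, it equals the identity. Thus $C_{d-2}\ne0$ forces $F_{d-2}\ne0$. ∎

## 3. Grids

**Proposition 3.1.** Every module over an $m$-grid, $m\ge2$, has indicator dimension at most $m-1$.

The opposite of a grid is a grid, so by vector space duality it suffices to construct upset resolutions.

First let $G=\{0,\dots,s\}\times\{0,\dots,s'\}$. Call the first coordinate the *column* and the second the *row*. Structure maps within a row are *horizontal*.

Let $L$ be the poset of nonempty upsets of $G$ under reverse inclusion, and embed $G$ in $L$ by $q\mapsto{\uparrow}q$. For an upset $A\subseteq G$, let $\mathsf P_A$ be the indicator $L$-module of $\{U:U\subseteq A\}$. It is projective, and its restriction to $G$ is $\Bbbk[A]$.

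For a $G$-module $M$, let $M^a$ be the submodule generated by the columns $\le a$. Let $x(U)$ be the first column meeting $U$. Put
$$\Gamma(U,M)=\operatorname{Hom}(\Bbbk[U],M),\qquad \Phi(M)_U=\Gamma\big(U,M^{x(U)}\big).$$
If $U'\subseteq U$ then $x(U')\ge x(U)$, so restriction makes $\Phi(M)$ an $L$-module. The functor $\Phi$ is additive, and $\Phi(M)|_G=M$ naturally.

**Lemma 3.2.** The $L$-module $\Phi(M)$ has projective dimension at most $1$.

*Proof.* List the minimal elements $u_1,\dots,u_r$ of $U\in L$ by increasing column. For any $G$-module $N$,
$$\Gamma(U,N)=\ker\Big(\bigoplus_{i=1}^rN_{u_i}\longrightarrow\bigoplus_{i=1}^{r-1}N_{u_i\vee u_{i+1}}\Big),$$
where the map takes consecutive differences. Each map $N_{u_i}\to N_{u_i\vee u_{i+1}}$ is horizontal. If these maps are all surjective, then so is the displayed map, by triangularity. The snake lemma gives:

$(*)$ The functor $\Gamma(U,-)$ preserves exactness of $0\to N\to N'\to N''\to0$ whenever the horizontal maps of $N$ are surjective within $U$.

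The module $M^a/M^{a-1}$ vanishes in columns $<a$ and is generated in column $a$. Its horizontal maps are therefore surjective in columns $\ge a$. Filter it by the submodules supported in rows $\ge y$. Each factor lies in one row and is a direct sum of interval modules starting in column $a$.

We can thus refine $(M^a)_a$ to a filtration $0=M_0\subset\dots\subset M_t=M$ with
$$M_j/M_{j-1}\cong\Bbbk[R_j],\qquad R_j=[a_j,b_j]\times\{y_j\},\qquad a_1\le\dots\le a_t,$$
and $M^{a_j-1}\subseteq M_{j-1}\subset M_j\subseteq M^{a_j}$. The horizontal maps of $M_{j-1}$ are surjective in columns $\ge a_j$, because this holds for each of its factors.

Filter $\Phi(M)$ by $(\Phi_j)_U=\Gamma(U,M_j\cap M^{x(U)})$. If $x(U)<a_j$, then $(\Phi_j/\Phi_{j-1})_U=0$. If $x(U)\ge a_j$, then $(*)$ identifies this quotient with $\Gamma(U,\Bbbk[R_j])$. In that case the quotient is $\Bbbk$ when $(b_j,y_j)\in U$ and $(b_j,y_j-1)\notin U$, and is zero otherwise. Consequently $\Phi_j/\Phi_{j-1}\cong \mathsf P_A/\mathsf P_B$, where
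$$A=\{q:q_1\ge a_j\}\setminus{\downarrow}(b_j,y_j-1),\qquad B=\{q:q_1\ge a_j\}\setminus{\downarrow}(b_j,y_j).$$
Each factor has projective dimension at most $1$, and hence so does $\Phi(M)$. ∎

*Proof of Proposition 3.1.* Write the grid as $G\times G'$, where $G'$ is a product of $m-2$ chains. A module $M$ over any poset $Q\times\{0,\dots,h\}$ has the functorial resolution
$$0\to\bigoplus_{c<h}M(-,c)\boxtimes\Bbbk[{\uparrow}(c+1)]\to\bigoplus_cM(-,c)\boxtimes\Bbbk[{\uparrow}c]\to M\to0,$$
whose first map is the difference of the inclusion and the structure map. Apply this in each coordinate of $G'$ and take the total complex. The result is a Koszul resolution $K_\bullet$ of $M$ of length at most $m-2$. Its terms are finite sums of modules $N\boxtimes\Bbbk[{\uparrow}c]$, with $N$ a $G$-module and $c\in G'$. The components of its differentials are $G$-module maps tensored with inclusions.

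Replace each $N$ by $\Phi(N)$. This gives a complex of $(L\times G')$-modules in degrees $0,\dots,m-2$ that restricts to $K_\bullet$. By Lemma 3.2 its terms have projective dimension at most $1$. It is therefore quasi-isomorphic to a complex of finitely generated projectives in degrees $0,\dots,m-1$. Restricting that complex to $G\times G'$ gives an upset resolution of $M$. ∎

**Proof of Theorem B(1).** A finitely presented module is pulled back from an $n$-grid. For $n=1$, the result follows from interval decomposition, since a bounded interval needs length exactly $1$. For $n\ge2$, Proposition 3.1 gives the upper bound.

For the lower bound, define $\iota:P_{n+1}\to\{0,1,2\}^n$ by
$$\iota(S)_i=\begin{cases}0&i\notin S,\\1&i\in S,\ n+1\notin S,\\2&i\in S,\ n+1\in S.\end{cases}$$
Every $S\in P_{n+1}$ meets $[n]$, so $\iota$ is an order embedding. The left Kan extension of $T_{n+1}|_{P_{n+1}}$ to $\mathbb Z^n$ or $\mathbb R^n$ is finitely presented. By restriction and Lemma 2.2, its upset resolutions have length at least $n-1$. ∎

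## 4. Definable modules

We use the following standard facts about o-minimal structures [vdD, Chapters 3, 6, 9]:

- cell decomposition;
- a definable set has finitely many definably path-connected components, which are relatively clopen and uniformly definable in families;
- a definable family is definably homeomorphic to a product over each part of a finite definable partition of the base.

Let $\mathcal R$ be a sufficiently saturated and strongly homogeneous elementary extension of our structure. For a small parameter set $A\supseteq\mathbb R$, write $x\equiv_Ay$ if $x$ and $y$ lie in the same $A$-definable sets. Write $\operatorname{box}(x,y)$ for the smallest closed axis-parallel box containing $x$ and $y$.

### 4.1. Types are connected inside boxes

The next lemma says that complete types behave like the monotone cells of Basu, Gabrielov and Vorobjov [BGV].

**Lemma 4.1.** Let $b\equiv_Ab'$ in $\mathcal R^n$, and let $C\ni b$ be $A$-definable. Then a path definable with parameters in $\mathcal R$ joins $b$ to $b'$ inside $C\cap\operatorname{box}(b,b')$.

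*Proof.* We induct on $n$, for all $A$ at once. The case $n=0$ is trivial.

Let $\varphi(x,y)$ say that $x$ and $y$ are joined by a definable path in $C\cap\operatorname{box}(x,y)$. This is an $A$-definable condition.

Suppose $x\equiv_Ay\equiv_Ab$ and $x_n=y_n=t$. The projections of $x$ and $y$ to $\mathcal R^{n-1}$ then have the same type over $A\cup\{t\}$. The induction hypothesis, applied to the slice of $C$ at height $t$, gives $\varphi(x,y)$. By compactness, there is an $A$-definable cell $C_1\subseteq C$ containing $b$ such that
$$x,y\in C_1\text{ and }x_n=y_n\quad\Longrightarrow\quad\varphi(x,y).\tag{1}$$

The cell $C_1$ also contains $b'$. By induction, the projections of $b$ and $b'$ are joined within their box by a definable path in the projection of $C_1$. A cell is a graph or a band over its projection, so this path lifts to a definable path $\gamma:[0,1]\to C_1$ from $b$ to $b'$.

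Let $s$ be the last time at which $\gamma_n=b_n$. Let $s'$ be the first time $\ge s$ at which $\gamma_n=b'_n$. Then $\gamma([s,s'])\subseteq\operatorname{box}(b,b')$. Use (1) to replace the portions from $b$ to $\gamma(s)$ and from $\gamma(s')$ to $b'$. The replacements lie in $C\cap\operatorname{box}(b,b')$. ∎

**Corollary 4.2.** If $b\equiv_Ab'$ and $t$ lies between $b_i$ and $b'_i$, then some $c\in\operatorname{box}(b,b')$ satisfies $c\equiv_Ab$ and $c_i=t$.

*Proof.* By Lemma 4.1, every $A$-definable set containing $b$ meets $\operatorname{box}(b,b')\cap\{x_i=t\}$. Apply saturation. ∎

### 4.2. Crossing upsets are separated using fewer coordinates

For $I\subseteq[n]$, an *$I$-upset* is a definable upset of $\mathbb R^n$ in which membership depends only on the coordinates in $I$.

**Lemma 4.3.** Let $\varnothing\ne J\subseteq I\subseteq[n]$, let $U$ be an $I$-upset, and let $V$ be a $J$-upset. There is a finite family $\mathcal W$ such that:

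- each member of $\mathcal W$ is an $(I\setminus\{j\})$-upset for some $j\in J$;
- for all $a\in U\setminus V$ and $b\in V\setminus U$, some $W\in\mathcal W$ contains $a$ but not $b$.

*Proof.* We may work in $\mathbb R^I$ and assume $J=[s]$. Suppose there is no such family. By compactness there are $a,b\in\mathcal R^I$ with $a\in U\setminus V$ and $b\in V\setminus U$ such that, for each $j\in J$, every $\mathbb R$-definable $(I\setminus\{j\})$-upset containing $a$ contains $b$. Put
$$B=\{c:c\equiv_{\mathbb R}b\}\subseteq V\setminus U.$$

We claim that for $0\le t<j\le s$ there is $b^{t,j}\in B$ with
$$b^{t,j}_l=a_l\quad(l\in[t]),\qquad b^{t,j}_l\ge a_l\quad(l\in I\setminus\{j\}).\tag{2}$$
Any such point also satisfies $b^{t,j}_j<a_j$, because $a\in U$ and $b^{t,j}\notin U$.

For $t=0$, let $C\ni b$ be $\mathbb R$-definable. The set
$$\{x:\text{there is no }y\in C\text{ with }y_l\ge x_l\text{ for all }l\ne j\}$$
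is an $(I\setminus\{j\})$-upset. It does not contain $b$, so it does not contain $a$. As this holds for every $C$, saturation provides $b^{0,j}$.

For $t\ge1$, we have $b^{t-1,t}_t<a_t\le b^{t-1,j}_t$. Corollary 4.2 gives a point of $B\cap\operatorname{box}(b^{t-1,t},b^{t-1,j})$ whose $t$-th coordinate is $a_t$. This point satisfies (2), proving the claim.

The point $b^{s-1,s}\in V$ is at most $a$ in every coordinate of $J$. Hence $a\in V$, a contradiction. ∎

### 4.3. Proof of Theorems A(1) and B(2)

Let $M=\pi^*H$, where $\pi:\mathbb R^n\to P$ has definable fibers. We construct a finite family $\mathcal U_K$ of $K$-upsets for every $K\subseteq[n]$. Start with
$$\mathcal U_{[n]}=\{\pi^{-1}({\uparrow}p):p\in P\}$$
and all other families empty.

To *process* a pair $(K,K')$ with $K'\subseteq K$, apply Lemma 4.3 to every $U\in\mathcal U_K$ and $V\in\mathcal U_{K'}$, and add each resulting $(K\setminus\{j\})$-upset to $\mathcal U_{K\setminus\{j\}}$. We discard $\varnothing$-upsets, which separate no points. Thus $\mathcal U_\varnothing$ stays empty.

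Run through the sets $J\subseteq[n-1]$ in order of decreasing size. For each, put $I=J\cup\{n\}$ and process
$$(I,I),\quad(I,J),\quad(J,J)$$
in this order. The first operation may enlarge $\mathcal U_J$. Every other addition goes to a family $\mathcal U_K$ with $K\setminus\{n\}\subsetneq J$. So neither family of a pair changes after that pair has been processed.

Define monotone definable functions with finite range by
$$c_K(x)=\#\{U\in\mathcal U_K:x\in U\},\qquad g_J=(|\mathcal U_I|+1)\,c_J+c_I\quad(I=J\cup\{n\}).$$
Thus $g_J$ orders the pairs $(c_J,c_I)$ lexicographically. The map $g=(g_J)_{J\subseteq[n-1]}$ takes values in a $2^{n-1}$-grid.

Suppose $g(a)\le g(b)$. We claim that no member of any family contains $a$ but not $b$. Otherwise choose such a $U\in\mathcal U_K$ with $|K|$ minimal, and put $J=K\setminus\{n\}$ and $I=J\cup\{n\}$. We have $c_J(a)\le c_J(b)$. In each of the following cases, counting gives an upset $V$ containing $b$ but not $a$.

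- If $K=J$, there is such a $V\in\mathcal U_J$.
- If $K=I$ and $c_J(a)<c_J(b)$, there is such a $V\in\mathcal U_J$.
- If $K=I$ and $c_J(a)=c_J(b)$, then $c_I(a)\le c_I(b)$, and there is such a $V\in\mathcal U_I$.

In every case Lemma 4.3 was applied to $(U,V)$. So some member of some $\mathcal U_{K\setminus\{j\}}$ contains $a$ but not $b$. This contradicts minimality and proves the claim.

Applying the claim to $\mathcal U_{[n]}$ gives $\pi(a)\le\pi(b)$. Lemma 2.1 now gives $M\cong g^*N$, which is Theorem A(1). Pulling back the resolutions of $N$ from Proposition 3.1 proves Theorem B(2). ∎

### 4.4. Proof of Theorem A(2)

Put $M_a=H_i(X_a;\Bbbk)$. Choose a finite definable partition of $\mathbb R^n$ with definable trivializations $X|_C\cong C\times Y_C$ over its parts. These identify $M_a$, for $a\in C$, with the finite-dimensional space $M_C=H_i(Y_C;\Bbbk)$.

For parts $C$ and $D$, let $E_{CD}=\{(a,b)\in C\times D:a\le b\}$. The inclusions $X_a\subseteq X_b$ give a continuous map $E_{CD}\times Y_C\to Y_D$. By homotopy invariance, the induced map $M_C\to M_D$ depends only on the component of $E_{CD}$ containing $(a,b)$.

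Now take $\mathcal R$-points $(a,b)$ and $(a',b')$ of $E_{CD}$ with $a\equiv_{\mathbb R}a'$ and $b\equiv_{\mathbb R}b'$. We show that they lie in the same component. The components are $\mathbb R$-definable, so after applying an automorphism over $\mathbb R$ to the second pair we may assume $a'=a$. By Lemma 4.1, a definable path joins $b$ to $b'$ in $D\cap\operatorname{box}(b,b')$. Every point of this box is $\ge a$, so the two pairs are joined in $E_{CD}$.

By compactness, the partition has a finite definable refinement such that the component containing $(a,b)$ depends only on the refined parts containing $a$ and $b$. The same is then true of the map $M_C\to M_D$.

This refinement is a finite constant subdivision in the sense of [M1, Definition 2.6]. By [M1, Theorem 4.22], $M$ is pulled back along a monotone map to a finite poset whose fibers are Boolean combinations of the upsets and downsets generated by the parts. These fibers are definable. ∎

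### 4.5. Proof of Theorem A(3)

By adding dummy coordinates, it suffices to treat $n=3t$ with $t\ge1$. Divide the coordinates into $t$ blocks of size three. Let $f$ range over the $3^t$ sets containing exactly one coordinate from each block. Put
$$H_f=\Big\{x:\sum_{i\in f}x_i\ge t\Big\},\qquad M=\bigoplus_f\Bbbk[H_f].$$

Suppose $M\cong g^*N$ for a definable monotone map $g$ to an $m$-grid. If $g(a)\le g(b)$ and $c\ge a,b$, then the image of $M_a$ in $M_c$ lies in the image of $M_b$. Hence
$$g(a)\le g(b)\text{ and }a\in H_f\quad\Longrightarrow\quad b\in H_f.\tag{3}$$

Let $Z$ be the space of vectors that are constant on each block and have coordinate sum zero. Each $H_f$ is invariant under translation by $Z$. Let $a_f\in H_f$ be the indicator vector of $f$. Let $b_f\notin H_f$ have entries $1-1/t$ on $f$ and $2$ elsewhere.

For $f'\ne f$, the blockwise minima of $b_f-a_{f'}$ sum to $|f'\setminus f|-1\ge0$. Equalizing these minima by an element of $Z$ gives $u_{ff'}\in Z$ with $a_{f'}\le b_f+u_{ff'}$.

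A definable function with finite range on a Euclidean space is constant on arbitrarily large boxes. Indeed, by induction on dimension, the iterated topmost cell of a cell decomposition contains such boxes. Apply this to the function
$$z\mapsto\big(g(a_f+z),\,g(b_f+z)\big)_f\qquad(z\in Z),$$
and let $(A_f,B_f)_f$ be its value on a box that is large compared with all the $u_{ff'}$. Then $A_{f'}\le B_f$ for $f'\ne f$, while $A_f\not\le B_f$ by (3).

For each $f$, choose a grid coordinate in which $A_f>B_f$. Distinct $f$ and $f'$ need distinct coordinates, since a common one would give $A_f>B_f\ge A_{f'}>B_{f'}\ge A_f$. Thus $m\ge3^t$. ∎

## 5. Piecewise linear modules

By Theorem A(3), reduction to grids followed by Proposition 3.1 cannot give a linear bound. We use hyperplane arrangements instead.

Let $f_1,\dots,f_r$ be affine functions on $\mathbb R^n$, all strictly increasing along a common vector $v$. Identify each open region of their arrangement with the set of indices $i$ for which $f_i>0$ on it. Let $\Lambda$ be the poset of regions under inclusion of these sets.

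The next bound can also be deduced from Edelman and Walker's description of intervals in posets of regions [EW]. We give an explicit complex, in the spirit of cellular resolutions of the diagonal [HHL].

**Lemma 5.1.** Every $\Lambda$-module has projective and injective dimension at most $n$.

*Proof.* For a relatively open face $\sigma$ of the arrangement, put
$$\sigma^-=\{i:f_i>0\text{ on }\sigma\},\qquad\sigma^+=\{i:f_i\ge0\text{ on }\sigma\}.$$
These are the regions reached by moving slightly from $\sigma$ along $-v$ and $v$. If $\sigma\subseteq\overline\tau$, then $\sigma^-\subseteq\tau^-$ and $\tau^+\subseteq\sigma^+$. Orient the faces, giving the regions the standard orientation. For a $\Lambda$-module $N$, define
$$F_j(N)=\bigoplus_{\operatorname{codim}\sigma=j}N_{\sigma^-}\otimes\Bbbk[{\uparrow}\sigma^+].$$
When $\sigma$ is a facet of $\tau$, the corresponding component of the differential is the incidence sign times the tensor product of $N_{\sigma^-}\to N_{\tau^-}$ with $\Bbbk[{\uparrow}\sigma^+]\subseteq\Bbbk[{\uparrow}\tau^+]$. The structure maps of $N$ give an augmentation $F_0(N)\to N$.

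The augmented complex is an exact functor of $N$, and modules over a finite poset have finite projective dimension. It therefore suffices to check exactness when $N=\Bbbk[{\uparrow}R]$ for a region $R$.

Evaluated at a region $R'$, the complex then has as a basis the faces contained in the open convex set
$$\Omega=\{x:f_i(x)>0\text{ for }i\in R,\ \ f_i(x)<0\text{ for }i\notin R'\}.$$
Its $j$-th homology is the compactly supported cohomology $H_c^{n-j}(\Omega;\Bbbk)$. If $R\not\subseteq R'$, then $\Omega$ is empty and $N_{R'}=0$. Otherwise $\Omega$ contains the region $R$, so it is homeomorphic to $\mathbb R^n$. The homology is then $\Bbbk$ in degree zero, and the augmentation identifies it with $N_{R'}$.

This proves the projective bound. The injective bound follows by duality, using the functions $-f_i$. ∎

**Proof of Theorem B(3).** Let $Q_+$ be the positive cone, and let $M=\pi^*H$ with PL fibers. Each upset $\pi^{-1}({\uparrow}p)$ is a finite union of sets $C+Q_+$, where $C$ is a nonempty convex polyhedron. By Fourier–Motzkin elimination, each $C+Q_+$ is defined by finitely many inequalities $\lambda_i>0$ or $\lambda_i\ge0$, with $\lambda_i$ affine and nonconstant.

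Each $\lambda_i$ is bounded below on a translate of $Q_+$. It is therefore monotone, and strictly increasing along any interior vector of $Q_+$.

Choose one point for each sign vector realized by the collection of all these $\lambda_i$. Choose $\varepsilon>0$ smaller than all nonzero values of $|\lambda_i|$ at the chosen points. Let $\Lambda$ be the poset of regions for the functions $\lambda_i\pm\varepsilon$. Send $q\in\mathbb R^n$ to the region $\rho(q)$ containing the chosen point with the same sign vector as $q$. Then
$$\lambda_i-\varepsilon>0\text{ on }\rho(q)\iff\lambda_i(q)>0,\qquad \lambda_i+\varepsilon>0\text{ on }\rho(q)\iff\lambda_i(q)\ge0.$$
So $\rho$ is monotone, and $\rho(a)\le\rho(b)$ implies $\pi(a)\le\pi(b)$. By Lemma 2.1, $M\cong\rho^*N$ for a $\Lambda$-module $N$.

Pull back projective and injective resolutions of $N$ of length at most $n$. The preimages under $\rho$ of principal upsets and downsets are convex polyhedra, so these are the required resolutions. ∎

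## 6. Tame modules have no uniform bound

A finite resolution colors each parameter by the set of summands present there. We construct a module for which every finite coloring contains enough structure to resolve $T_d$.

A *configuration* is a finite set of labeled points in the plane, no two sharing a coordinate. An isomorphism of configurations preserves labels and both coordinate orders. A *range* is a nonempty subset cut out by an axis-parallel rectangle. Isomorphisms preserve ranges, singletons are ranges, and a range of a range is a range.

The next lemma is a labeled, patterned version of a theorem of Chen, Pach, Szegedy and Tardos [CPST]. The idea of revealing one coordinate digit by digit is theirs.

**Lemma 6.1.** Let $A$ be a nonempty configuration and let $r\ge1$. There is a configuration $X$, using the same labels, such that every $r$-coloring of its points has a range isomorphic to $A$ in which points with equal labels have equal colors.

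*Proof.* Call the labels $1,\dots,p$. List the $h$ points of $A$ from bottom to top. Let their labels be $w_1,\dots,w_h$ and their left-to-right ranks be $\sigma(1),\dots,\sigma(h)$.

Put $W=phr^p$. Call a sequence of $W$ labeled points *rich* if its labels form the block $1,2,\dots,p$ repeated $hr^p$ times. In any $r$-coloring of a rich sequence, some $h$ blocks are colored identically. Taking the point labeled $w_j$ from the $j$-th of these blocks gives a *good subsequence*: its labels are $w_1,\dots,w_h$, and equal labels have equal colors.

Set
$$\eta=(h+1)^{-W},\qquad\delta=\frac{p^{-W}}{2W},$$
and choose $T$ with $(1-\eta)^{\delta T}\le1/(2r)$. For large $N$, give each $i\in[N]$ a label and a string of $T$ digits from $\{0,\dots,h\}$, all independently and uniformly at random. Place point $i$ at height $i$. Order the points horizontally by the lexicographic order of their strings, breaking ties by $i$.

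At *stage* $t\in\{0,\dots,T-1\}$, group the points by their first $t$ digits. List each group by height and cut it into consecutive *windows* of $W$ points, discarding the remainder. There are at least $N/W-(h+1)^T$ windows. Given the digits, these windows are rich independently, each with probability $p^{-W}$.

Let $E_t$ be the event that stage $t$ has at least $\delta N$ rich windows. It is determined by the labels and the first $t$ digits. By Chebyshev's inequality, $\Pr(\bigcap_tE_t)\to1$ as $N\to\infty$.

Fix a coloring $\chi:[N]\to[r]$. In each rich window at stage $t$, select the lexicographically first good subsequence $i_1<\dots<i_h$. Say that the window *succeeds* if digit $t+1$ equals $\sigma(j)$ at each $i_j$ and equals $0$ at the other points of the window.

If the window succeeds, the selected points form a range isomorphic to $A$. Indeed, a point in their bounding rectangle shares their first $t$ digits and has a nonzero next digit. Its height then puts it in the same window, so it is one of the selected points.

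Given the labels and the first $t$ digits, the rich windows at stage $t$ succeed independently, each with probability $\eta$. Revealing the digits in order, we obtain
$$\Pr\big(\text{all }E_t\text{ hold and no window succeeds for }\chi\big)\le(1-\eta)^{\delta NT}\le(2r)^{-N}.$$
The sum over all $r^N$ colorings is at most $2^{-N}$. So for large $N$, some outcome has a successful window for every coloring. ∎

We next pass from coloring points to coloring ranges. When points are labeled by subsets of $[d]$, label a range by the union of the labels of its points.

**Lemma 6.2.** Fix $d$ and $r$. For each $j\in[d]$ there is a configuration $X_j$, labeled by $j$-element subsets of $[d]$, with the following property. For every $r$-coloring of its ranges, one can assign a color $s(S)$ to each $S\subseteq[d]$ with $|S|\ge j$ so that:

1. some range has label $S$ and color $s(S)$;
2. whenever $S'\subset S$ and $|S'|=|S|-1\ge j$, there are ranges $Y'\subset Y$ with labels $S',S$ and colors $s(S'),s(S)$.

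*Proof.* We use descending induction on $j$. Let $X_d$ be a single point.

Suppose $X_{j+1}$ has been constructed. By property (1), every $(j+1)$-element set labels one of its points. Replace each point, with label $S$ say, by a small cluster of points labeled $S\setminus\{i\}$ for $i\in S$. Call the resulting configuration $A$. If the clusters are small enough, then for each range $Y$ of $X_{j+1}$, the union $A_Y$ of its clusters is a range of $A$ with the same label. Let $X_j$ be the configuration that Lemma 6.1 provides for $A$ and $r$.

Color the ranges of $X_j$. The colors of the singletons give a coloring of the points. So some range is a copy of $A$ in which a point's color depends only on its label. This defines $s$ on the $j$-element sets.

Color each range $Y$ of $X_{j+1}$ by the color of $A_Y$ in this copy. The induction hypothesis defines $s$ on all larger sets and gives (1) and (2) for them.

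It remains to check (2) when $|S|=j+1$. Choose $Y$ with label $S$ and color $s(S)$. Then $A_Y$ contains a point labeled $S'$, and that singleton has color $s(S')$. ∎

**Proof of Theorem C.** Fix $d\ge2$. For every $r$, take the configuration $X_1$ of Lemma 6.2 and realize it with integer coordinates. Translate these configurations into pairwise disjoint squares, and let $X\subset\mathbb Z^2$ be their union. Each point of $X$ is labeled by an element of $[d]$.

For $q\in\mathbb R^4$, let $\pi(q)\subseteq[d]$ be the set of labels of the points of $X$ in the possibly empty rectangle
$$[-q_1,q_2]\times[-q_3,q_4].$$
The map $\pi$ is monotone, so $M=\pi^*T_d$ is tame. We show that every upset resolution $F_\bullet$ of $M|_{\mathbb Z^4}$ has length at least $d-2$.

Let $\Bbbk[U_e]$, for $e\in E$, be the summands of $F_\bullet$ in all degrees. Color $q\in\mathbb Z^4$ by
$$c(q)=\{e\in E:q\in U_e\}.$$
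There are at most $r=2^{|E|}$ colors, and $q\le q'$ implies $c(q)\subseteq c(q')$.

The differentials of $F_\bullet$ are scalar matrices. Also, $M$ is a submodule of the constant module $\Bbbk^d$, and any two points of $U_e$ have a common upper bound in $U_e$. So on each summand of $F_0$, the augmentation is given by a single vector of $\Bbbk^d$. Hence the complex $(F_\bullet)_q$, together with its map to $\Bbbk^d$, depends only on $c(q)$.

Color each range of the $r$-th configuration by $c(q)$, where $q$ represents its bounding rectangle. The label of that range is $\pi(q)$, and inclusion of ranges gives the corresponding inequality in $\mathbb Z^4$. Lemma 6.2 supplies sets $s(S)\subseteq E$.

By property (2), $s$ is monotone. Thus each $V_e=\{S\in P_d:e\in s(S)\}$ is an upset of $P_d$. The original scalar matrices and augmentation vectors define an augmented complex of $P_d$-modules with summands $\Bbbk[V_e]$.

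By property (1), its value at $S$ is $(F_\bullet)_q$ for some $q$ with $\pi(q)=S$. This value resolves the subspace $(T_d)_S$ of $\Bbbk^d$. We have obtained an upset resolution of $T_d|_{P_d}$ no longer than $F_\bullet$. By Lemma 2.2, $F_\bullet$ has length at least $d-2$.

Finally, for $n\ge4$, pull $M$ back to $\mathbb R^n$ or $\mathbb Z^n$ along the projection to the first four coordinates. Any upset resolution of the pullback restricts to one of $M|_{\mathbb Z^4}$. Taking $d=\ell+3$ proves the theorem. ∎

## References

[BB] A. Banerjee and S. Basu, *Complexity and speed of semi-algebraic multi-persistence*, arXiv:2407.13586.

[BDHS] B. Blanchette, J. Desrochers, E. J. Hanson and L. Scoccola, *Stabilization of the spread-global dimension*, arXiv:2506.01828.

[BGV] S. Basu, A. Gabrielov and N. Vorobjov, *Monotone functions and maps*, RACSAM 107 (2013).

[BK] R. Budney and T. Kaczynski, *Bifiltrations and persistence paths for 2-Morse functions*, Algebr. Geom. Topol. 23 (2023).

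[BOOS] M. B. Botnan, S. Oppermann, S. Oudot and L. Scoccola, *On the bottleneck stability of rank decompositions of multi-parameter persistence modules*, Adv. Math. 451 (2024).

[CPST] X. Chen, J. Pach, M. Szegedy and G. Tardos, *Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles*, Random Structures Algorithms 34 (2009).

[EW] P. H. Edelman and J. W. Walker, *The homotopy type of hyperplane posets*, Proc. Amer. Math. Soc. 94 (1985).

[GM] N. Geist and E. Miller, *Global dimension of real-exponent polynomial rings*, arXiv:2109.04924.

[HHL] A. Hanlon, J. Hicks and O. Lazarev, *Resolutions of toric subvarieties by line bundles and applications*, Forum Math. Pi 12 (2024).

[M1] E. Miller, *Homological algebra of modules over posets*, arXiv:2008.00063 (numbering of the August 2020 version).

[M2] E. Miller, *Data structures for real multiparameter persistence modules*, arXiv:1709.08155.

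[M3] E. Miller, *Essential graded algebra over polynomial rings with real exponents*, arXiv:2008.03819.

[M4] E. Miller, *Stratifications of real vector spaces from constructible sheaves with conical microsupport*, arXiv:2008.00091.

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
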